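\documentclass[12pt,a4paper,reqno]{article}
\usepackage[a4paper,portrait]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\pd}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A change of variables for spectral gap\\ and logarithmic Sobolev
  inequalities\\ of unbounded conservative spin systems}
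\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the uniform Poincar\'e and logarithmic Sobolev
  inequalities of Landim--Panizo--Yau and Chafa\"{\i} for the Hamiltonian
  $$
  \sum_{i=1}^n V(x_i)+V\biggl(M-\sum_{i=1}^n x_i\biggr),
  \quad (x_1,\ldots,x_n)\in\dR^n,
  $$
  where $V(u)=u^2/2+F(u)$ and $F$ is bounded. A change of variables, known in
  statistics as a conditional sampling device, shows that the Gibbs measure is
  a Lipschitz image of a bounded perturbation of the standard Gaussian
  measure, with bounds free of $n$ and $M$. The proof uses no local limit
  theorem, no induction and no coarse-graining. It gives explicit constants
  and requires no bound on $F'$ or $F''$.
\end{abstract}

\section*{Introduction}

Given a probability measure $Q$ on a Euclidean space, we write $\bE_Q$ for the
integral against $Q$, and we set
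$$
\Var_Q(f):=\bE_Q(f^2)-\bE_Q(f)^2,
\qquad
\Ent_Q(f^2):=\bE_Q(f^2\log f^2)-\bE_Q(f^2)\log\bE_Q(f^2).
$$
Throughout, a \emph{test function} is a square integrable function of class
$\cC^1$. The Poincar\'e inequality with constant $\cP$ and the logarithmic
Sobolev inequality with constant $\cL$ are the statements that, for all test
functions $f$,
$$
\Var_Q(f)\leq\cP\,\bE_Q\bigl(|\nabla f|^2\bigr)
\qquad\text{and}\qquad
\Ent_Q(f^2)\leq\cL\,\bE_Q\bigl(|\nabla f|^2\bigr).
$$
In every dimension, the standard Gaussian measure $\ga$ satisfies them with
$\cP=1$ and $\cL=2$, see \cite{gross}. This is the only result, beyond
calculus, that we use without proof.

The measures studied here describe $N:=n+1\geq2$ real spins whose sum is fixed.
Let $F:\dR\to\dR$ be bounded and continuous, and put
$$
V(u):=\frac{u^2}{2}+F(u),\qquad \om:=\osc(F)=\sup F-\inf F.
$$
For $M\in\dR$, let $\si_M$ be the probability measure on $\dR^n$ with density
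proportional to $e^{-H_M}$, where
$$
H_M(x_1,\ldots,x_n):=\sum_{i=1}^n V(x_i)+V\biggl(M-\sum_{i=1}^n x_i\biggr).
$$
Appending the last spin $x_N:=M-x_1-\cdots-x_n$ sends $\si_M$ to a probability
measure $\mu_M$ on $\dR^N$. It is the law of $N$ independent spins with density
proportional to $e^{-V}$, conditioned to have sum $M$. For $f:\dR^N\to\dR$, the
squared length of the gradient along the hyperplane of the constraint is
$$
\Ga(f):=\min_{c\in\dR}\sum_{i=1}^N(\pd_if-c)^2
=\frac{1}{2N}\sum_{i,j=1}^N(\pd_if-\pd_jf)^2.
$$

One wants inequalities for $\si_M$ and $\mu_M$ whose constants involve neither
$n$ nor $M$. The obstacle is that $\mu_M$ is not a product measure, that $H_M$
need not be convex, and that the non-quadratic part of $H_M$ may have an
oscillation of order $n$. Landim, Panizo and Yau \cite{lpy} treated the
Kawasaki dynamics of $\mu_M$ for $F$, $F'$ and $F''$ bounded, by the martingale
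method of Lu and Yau \cite{lu-yau} and local central limit estimates. Building
on these estimates, Chafa\"{\i} \cite[Theorem 0.3]{chafai} proved that $\si_M$
satisfies a uniform Poincar\'e inequality when $F$ is bounded and Lipschitz, and
a uniform logarithmic Sobolev inequality when $F''$ is bounded as well.

Several other approaches followed. Caputo \cite{caputo} obtained the Poincar\'e
inequality for a class of super-quadratic potentials by a spectral argument and
a local central limit expansion. Grunewald, Otto, Villani and Westdickenberg
\cite{govw} gave a two-scale proof of the logarithmic Sobolev inequality, based
on a local Cram\'er theorem. Menz and Otto \cite{menz-otto} iterated the
coarse-graining to reach all bounded Lipschitz perturbations of uniformly convex
potentials. Closest in spirit to the present note, Barthe and Milman
\cite{barthe-milman} transferred the inequality directly from a product measure.
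Their argument uses a Berry--Esseen estimate and needs the negative part of
$V''$ to be small.

Our purpose is to give an elementary proof of the following statement. Since
$\om\leq2\|F\|_\infty$, it contains both parts of \cite[Theorem 0.3]{chafai}.

\begin{thm}\label{th:main}
  Let $F$ be bounded and continuous, and let $\om=\osc(F)$. For all $n\geq1$,
  all $M\in\dR$ and all test functions $f:\dR^N\to\dR$,
  \begin{align}
    \Var_{\mu_M}(f)&\leq e^{10\om}\,\bE_{\mu_M}\bigl(\Ga(f)\bigr),
    \label{in:sg}\\
    \Ent_{\mu_M}(f^2)&\leq 2e^{10\om}\,\bE_{\mu_M}\bigl(\Ga(f)\bigr).
    \label{in:ls}
  \end{align}
  In particular, for all test functions $f:\dR^n\to\dR$,
  \begin{equation}\label{in:sigma}
    \Var_{\si_M}(f)\leq e^{10\om}\,\bE_{\si_M}\bigl(|\nabla f|^2\bigr),
    \qquad
    \Ent_{\si_M}(f^2)\leq 2e^{10\om}\,\bE_{\si_M}\bigl(|\nabla f|^2\bigr).
  \end{equation}
\end{thm}

To get \eqref{in:sigma} from \eqref{in:sg} and \eqref{in:ls}, regard $f$ as a
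function on $\dR^N$ which does not depend on $x_N$, and take $c=0$ in the
definition of $\Ga(f)$. The $L^2$ scaling for the Kawasaki dynamics follows too.
If the $N$ spins are indexed by the cube $\{1,\ldots,L\}^d$, whose graph
Laplacian has spectral gap $4\sin^2(\pi/(2L))\geq4/L^2$, then
$\Ga(f)\leq(L^2/4)\sum(\pd_if-\pd_jf)^2$, where the sum runs over the edges
$\{i,j\}$ of the cube.

The idea of the proof is as follows. The measure $\mu_M$ is unchanged when
$V(u)$ is replaced by $V(u)-\la u$. The proofs recalled above exploit this by
fixing the chemical potential $\la$ so that the constraint holds on average. We
let $\la$ depend on the sample so that the constraint holds exactly. More
precisely, we generate the $N$ spins from $N$ Gaussian variables by monotone
transport, and we move $\la$ until their sum is $M$. The resulting configuration
has law $\mu_M$, provided that the Gaussian measure is weighted by the inverse of
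the speed at which the sum moves. This speed is a \emph{sum} of $N$ terms of
order one, whereas a direct comparison of $\mu_M$ with a Gaussian measure
produces a \emph{product} of $N$ such terms. The weight is therefore constant up
to a bounded factor, and the perturbation argument of Holley and Stroock
\cite{holley-stroock} applies.

Adjusting a parameter in order to sample conditionally on a sufficient statistic
is an idea from statistics, see Engen and Lilleg{\aa}rd \cite{engen-lillegard}
and Lindqvist and Taraldsen \cite{lindqvist-taraldsen}. Part (ii) of Lemma
\ref{le:rep} below is an instance of the weighted formula of
\cite{lindqvist-taraldsen}, which we prove again. The one-dimensional bounds of
Lemma \ref{le:onespin} are also of a familiar kind. The first compares an
isoperimetric function with the Gaussian one. The second concerns the Stein
kernel, see \cite{saumard}, and is close to the kernel comparison in the proof of
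\cite[Lemma 2.11]{menz-otto}. Our contribution is the remark that these bounds
control both the weight and the sampling map uniformly in $n$ and $M$. We do not
know of an earlier use of this remark for functional inequalities.

Exchangeability plays no role in the argument, and the same proof gives the
following variant. It allows arbitrary external fields, which were treated for
smooth perturbations in \cite{menz} and \cite{barthe-milman}.

\begin{prop}[Site-dependent potentials]\label{pr:inhom}
  Let $0<\al\leq\be$ and $\om\geq0$. In the definition of $\mu_M$, give the
  $i$-th spin the potential $V_i=U_i+F_i$, where $U_i$ is $\cC^2$ with
  $\al\leq U_i''\leq\be$, and $F_i$ is continuous with $\osc(F_i)\leq\om$. Then
  \eqref{in:sg} and \eqref{in:ls} hold with $\be^2\al^{-3}e^{10\om}$ in place of
  $e^{10\om}$.
\end{prop}

Section \ref{se:prelim} contains the one spin estimates. Section \ref{se:sg}
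proves \eqref{in:sg} and contains the change of variables, and Section
\ref{se:ls} deduces \eqref{in:ls} from the same construction. Proposition
\ref{pr:inhom}, which is not needed for Theorem \ref{th:main}, is proved in
Section \ref{se:inhom}.

The upper bound on $U_i''$ is what keeps the weight under control. Our argument
therefore does not recover the super-quadratic case of \cite{menz-otto}, and we
do not know whether it can be adapted to that case.

\section{Preliminaries to the proof of Theorem \ref{th:main}}\label{se:prelim}

Let $\vphi$ be the standard Gaussian density on $\dR$. For $\la\in\dR$, consider
the tilted one spin density and its mean,
$$
p_\la(x):=\frac{e^{\la x-V(x)}}{Z(\la)},\qquad
Z(\la):=\int_\dR e^{\la y-V(y)}\,dy,\qquad
m_\la:=\int_\dR y\,p_\la(y)\,dy.
$$
Let $T(\la,\cdot)$ be the increasing bijection of $\dR$ which carries $\vphi$ to
$p_\la$, that is
\begin{equation}\label{eq:defT}
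  \int_{-\infty}^{T(\la,g)}p_\la(z)\,dz=\int_{-\infty}^g\vphi(z)\,dz.
\end{equation}
Both $p_\la(z)$ and $\pd_\la p_\la(z)=(z-m_\la)p_\la(z)$ are jointly continuous
and have Gaussian tails, locally uniformly in $\la$. Hence
$(\la,x)\mapsto\int_{-\infty}^xp_\la$ is $\cC^1$, with positive derivative in
$x$, and $T$ is $\cC^1$ by the implicit function theorem. Differentiating
\eqref{eq:defT} gives, with $x=T(\la,g)$,
\begin{equation}\label{eq:dT}
  p_\la(x)\,\pd_gT=\vphi(g),
  \qquad
  p_\la(x)\,\pd_\la T=\int_{-\infty}^x(m_\la-z)\,p_\la(z)\,dz.
\end{equation}

\begin{lem}[One spin estimates]\label{le:onespin}
  Everywhere on $\dR^2$,
  $$
  0<\pd_gT\leq e^{\om}
  \qquad\text{and}\qquad
  e^{-2\om}\leq\pd_\la T\leq e^{2\om}.
  $$
\end{lem}

\begin{proof}
  Fix $(\la,g)$ and let $x=T(\la,g)$. Choose a half-line $I$, either
  $(0,\infty)$ or $(-\infty,0)$, such that $s(x-\la)\geq sg$ for all $s\in I$.
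  For such $s$,
  \begin{equation}\label{in:tail}
    \frac{p_\la(x+s)}{p_\la(x)}
    \leq e^{\om}e^{-s(x-\la)-s^2/2}
    \leq e^{\om}e^{-sg-s^2/2}
    =e^{\om}\,\frac{\vphi(g+s)}{\vphi(g)}.
  \end{equation}
  By \eqref{eq:defT}, the functions $p_\la(x+\cdot)$ and $\vphi(g+\cdot)$ have
  the same integral over $I$. Integrating \eqref{in:tail} thus gives
  $\vphi(g)\leq e^\om p_\la(x)$, which is the first claim by \eqref{eq:dT}.

  For the second claim, write $m_\la-z=\int(y-z)p_\la(y)\,dy$ in \eqref{eq:dT}.
  The region where $y<x$ and $z<x$ contributes zero by antisymmetry, so that
  \begin{equation}\label{eq:kernel}
    p_\la(x)\,\pd_\la T=\iint_{z<x<y}(y-z)\,p_\la(y)\,p_\la(z)\,dy\,dz.
  \end{equation}
  For the Gaussian density $q:=\vphi(\cdot-\la)$, the same identity reads
  \begin{equation}\label{eq:kernel-gauss}
    \iint_{z<x<y}(y-z)\,q(y)\,q(z)\,dy\,dz
    =\int_{-\infty}^x(\la-z)\,q(z)\,dz=q(x).
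  \end{equation}
  Now $p_\la=rq$, where $r$ is a multiple of $e^{-F}$ and $\int rq=1$. Therefore
  $r(y)/r(x)$ and $r(z)$ both lie in $[e^{-\om},e^\om]$. By \eqref{eq:kernel} and
  \eqref{eq:kernel-gauss}, $\pd_\la T$ is the average of $r(y)r(z)/r(x)$ under
  the probability density $(y-z)q(y)q(z)/q(x)$ on $\{z<x<y\}$. It thus lies in
  $[e^{-2\om},e^{2\om}]$.
\end{proof}

\section{Derivation of the Poincar\'e inequality}\label{se:sg}

From now on, $\ga$ is the standard Gaussian measure on $\dR^N$. Everything rests
on Lemma \ref{le:rep} below, and we first show how it is used.

\begin{proof}[Proof of \eqref{in:sg}]
  Lemma \ref{le:rep} provides a probability measure $\nu=w\ga$ with
  $\sup w\leq e^{4\om}\inf w$, and a map $X$ which sends $\nu$ to $\mu_M$. The
  function $h:=f\circ X$ is a test function for $\nu$, hence for $\ga$. Since
  $\Var_Q(h)=\inf_c\bE_Q((h-c)^2)$, we have
  $$
  \Var_{\mu_M}(f)=\Var_\nu(h)\leq(\sup w)\,\Var_\ga(h)
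  \leq(\sup w)\,\bE_\ga\bigl(|\nabla h|^2\bigr)
  \leq e^{4\om}\,\bE_\nu\bigl(|\nabla h|^2\bigr).
  $$
  By parts (iii) and (ii) of the lemma,
  $\bE_\nu(|\nabla h|^2)\leq e^{6\om}\,\bE_{\mu_M}(\Ga(f))$.
\end{proof}

\begin{lem}[Gaussian representation]\label{le:rep}
  There exist a probability measure $\nu=w\ga$ on $\dR^N$ and a $\cC^1$ map
  $X:\dR^N\to\dR^N$ such that
  \begin{enumerate}
  \item[(i)] $\sup w\leq e^{4\om}\inf w$;
  \item[(ii)] the image of $\nu$ under $X$ is $\mu_M$;
  \item[(iii)] $|\nabla(f\circ X)|^2\leq e^{6\om}\,\Ga(f)\circ X$ for every
    $f\in\cC^1(\dR^N,\dR)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $g\in\dR^N$. By Lemma \ref{le:onespin}, the derivative of
  $\la\mapsto\sum_{i=1}^NT(\la,g_i)$ is at least $Ne^{-2\om}$. This function
  therefore takes the value $M$ at exactly one point $\ell(g)$, and $\ell$ is
  $\cC^1$ by the implicit function theorem. Define
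  $$
  X_i(g):=T(\ell(g),g_i),\qquad
  a_i:=(\pd_gT)(\ell(g),g_i),\qquad
  b_i:=(\pd_\la T)(\ell(g),g_i),
  $$
  and $B:=b_1+\cdots+b_N$. Differentiating $X_i$ and the relation
  $\sum_iX_i=M$, we find
  \begin{equation}\label{eq:dX}
    \pd_jX_i=a_i\,\delta_{ij}+b_i\,\pd_j\ell,
    \qquad
    \pd_j\ell=-\frac{a_j}{B}.
  \end{equation}
  Let $w$ be proportional to $1/B$. Since $Ne^{-2\om}\leq B\leq Ne^{2\om}$, it
  can be normalised so that $\nu=w\ga$ is a probability measure, and (i) holds.

  To prove (ii), consider $\Psi:=(X_1,\ldots,X_n,\ell)$. It is a bijection from
  $\dR^N$ onto $\dR^n\times\dR$. Indeed, given $(x,\la)$ and setting
  $x_N=M-x_1-\cdots-x_n$, the equation $\Psi(g)=(x,\la)$ is equivalent to the $N$
  equations $T(\la,g_i)=x_i$, each of which has exactly one solution. In the
  Jacobian matrix of $\Psi$, subtract $b_i$ times the last row from the $i$-th
  row, for each $i\leq n$. By \eqref{eq:dX}, the result is triangular with
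  diagonal $a_1,\ldots,a_n,-a_N/B$. Hence $\Psi$ is a $\cC^1$ diffeomorphism and
  $$
  |\det D\Psi|=\frac{a_1\cdots a_N}{B}.
  $$
  By \eqref{eq:dT}, $\vphi(g_i)=a_i\,p_\ell(X_i)$. As $\sum_iX_i=M$, we obtain
  \begin{equation}\label{eq:product}
    \frac1B\prod_{i=1}^N\vphi(g_i)
    =|\det D\Psi|\,\prod_{i=1}^Np_\ell(X_i)
    =|\det D\Psi|\;e^{-H_M(X_1,\ldots,X_n)}\;\frac{e^{\ell M}}{Z(\ell)^N}.
  \end{equation}
  By the change of variables formula, the probability measure $\nu$ is sent by
  $\Psi$ to a constant multiple of the product measure
  $$
  e^{-H_M(x)}\,dx\;\otimes\;e^{\la M}Z(\la)^{-N}\,d\la.
  $$
  Thus $(X_1,\ldots,X_n)$ has law $\si_M$ under $\nu$, which is (ii).

  To prove (iii), put $u_i:=(\pd_if)\circ X$ and
  $\bar u:=B^{-1}\sum_ib_iu_i$. The chain rule and \eqref{eq:dX} give
  $$
  \pd_j(f\circ X)=a_j\,(u_j-\bar u).
  $$
  The weighted mean $\bar u$ minimises $c\mapsto\sum_jb_j(u_j-c)^2$. So, for
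  every $c\in\dR$, Lemma \ref{le:onespin} yields
  $$
  |\nabla(f\circ X)|^2
  \leq e^{4\om}\sum_{j=1}^Nb_j(u_j-\bar u)^2
  \leq e^{4\om}\sum_{j=1}^Nb_j(u_j-c)^2
  \leq e^{6\om}\sum_{j=1}^N(u_j-c)^2,
  $$
  where the first step uses $a_j^2\leq e^{2\om}\leq e^{4\om}b_j$. Minimising
  over $c$ gives (iii).
\end{proof}

\section{Derivation of the logarithmic Sobolev inequality}\label{se:ls}

No further estimate is needed for the entropy.

\begin{proof}[Proof of \eqref{in:ls}]
  Keep $\nu$, $w$, $X$ and $h=f\circ X$ as in Section \ref{se:sg}. For any
  probability measure $Q$,
  $$
  \Ent_Q(h^2)=\inf_{c>0}\bE_Q\Bigl(h^2\log\frac{h^2}{c}-h^2+c\Bigr),
  $$
  and the integrand is non-negative. Hence
  $\Ent_\nu(h^2)\leq(\sup w)\,\Ent_\ga(h^2)$, as in \cite{holley-stroock}. The
  Gaussian logarithmic Sobolev inequality and Lemma \ref{le:rep} now give
  \begin{align*}
    \Ent_{\mu_M}(f^2)=\Ent_\nu(h^2)
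    &\leq2(\sup w)\,\bE_\ga\bigl(|\nabla h|^2\bigr)\\
    &\leq2e^{4\om}\,\bE_\nu\bigl(|\nabla h|^2\bigr)
    \leq2e^{10\om}\,\bE_{\mu_M}\bigl(\Ga(f)\bigr).
  \end{align*}
  This completes the proof of Theorem \ref{th:main}.
\end{proof}

\section{Proof of Proposition \ref{pr:inhom}}\label{se:inhom}

Each site now has its own tilted densities, normalisation $Z_i$ and map $T_i$.
Dropping the index $i$, we first check that
\begin{equation}\label{in:onespin2}
  0<\pd_gT\leq\al^{-1/2}e^\om,
  \qquad
  \be^{-1}e^{-2\om}\leq\pd_\la T\leq\al^{-1}e^{2\om}.
\end{equation}
Let $x=T(\la,g)$, and choose the half-line $I$ so that
$s(U'(x)-\la)\geq\sqrt\al\,sg$ on $I$. Since $U''\geq\al$, the estimate
\eqref{in:tail} becomes
$$
\frac{p_\la(x+s)}{p_\la(x)}
\leq e^\om e^{-s(U'(x)-\la)-\al s^2/2}
\leq e^\om\,\frac{\vphi(g+\sqrt\al\,s)}{\vphi(g)},\qquad s\in I,
$$
and integration over $I$ gives the first bound. Next, let $q$ be the probability
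density proportional to $e^{\la u-U(u)}$. We have $q'=(\la-U')q$, hence
$\int U'q=\la$, and antisymmetry gives
$$
\iint_{z<x<y}\bigl(U'(y)-U'(z)\bigr)\,q(y)\,q(z)\,dy\,dz
=\int_{-\infty}^x\bigl(\la-U'(z)\bigr)\,q(z)\,dz=q(x).
$$
As $\al(y-z)\leq U'(y)-U'(z)\leq\be(y-z)$ for $z<y$, the double integral in
\eqref{eq:kernel-gauss} lies between $q(x)/\be$ and $q(x)/\al$. Writing
$p_\la=rq$ in \eqref{eq:kernel} as before, we get the second bound in
\eqref{in:onespin2}.

We then repeat the proof of Lemma \ref{le:rep} with
$X_i(g)=T_i(\ell(g),g_i)$. In \eqref{eq:product}, the factor $Z(\ell)^N$ becomes
$\prod_iZ_i(\ell)$, which is still a function of $\ell$ alone, so (ii) is
unchanged. With $\kappa:=(\be/\al)e^{4\om}$, the bounds \eqref{in:onespin2} give
the constant $\kappa$ in (i) and the constant $\kappa\,\al^{-1}e^{2\om}$ in (iii).
The proofs of \eqref{in:sg} and \eqref{in:ls} multiply these two constants, and
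their product is $\be^2\al^{-3}e^{10\om}$. \qed

\end{document}
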